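\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\def\T{\mathbb T}\def\R{\mathbb R}\def\Q{\mathbb Q}
\def\ls{\lesssim}\def\gs{\gtrsim}\def\la{\langle}\def\ra{\rangle}
\def\eps{\epsilon}\def\lam{\lambda}\def\Lam{\Lambda}
\def\cH{\mathcal H}\def\cD{\mathcal D}\def\cN{\mathcal N}\def\cR{\mathcal R}
\def\cI{\mathcal I}\def\cJ{\mathcal J}\def\cZ{\mathcal Z}\def\cT{\mathcal T}
\def\cA{\mathcal A}\def\cC{\mathcal C}\def\fm{\mathfrak m}
\def\Nx{N_{\max}}\def\Nn{N_{\min}}
\def\be{\begin{equation}}\def\ee{\end{equation}}

\begin{document}
\title{Analytical Critical Indices of the Cauchy Problem\\ for the Coupled KdV-KdV Systems on $\T$}
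\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the threshold for analytical local well-posedness of the coupled KdV-KdV systems on $\T$. Yang and Zhang classified these systems by the index at which the associated bilinear estimates fail, and conjectured that this index is the true threshold. We disprove the conjecture and compute the true threshold for all coefficients outside three explicit families, for which we give two-sided bounds. Two of these families are also settled for every rational ratio of the dispersion coefficients.

The part of the true critical index set above $-\frac13$ is $[0,1]\cup\{\infty\}$. Thus $-\frac14$ never occurs, while every number in $[0,\frac12)$ does. For the Hirota--Satsuma system with $a_1<0$, and with almost every $a_1\in(0,\frac14)$, the index $-\frac14$ is lowered to the sharp value $-\frac12$. For rational $a_1\in(0,\frac14)$ the threshold is $-\frac13$ or $-\frac12$, according as an explicit conic does or does not have a rational point.
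\end{abstract}

\section{Introduction}
\subsection{cKdV systems and well-posedness}
We consider on $\T=\R/2\pi\mathbb Z$ the coupled KdV-KdV (cKdV) systems
\be\label{ckdv}
\left\{\begin{aligned}
u_t+a_1u_{xxx}&=c_{11}uu_x+c_{12}vv_x+d_{11}u_xv+d_{12}uv_x,\\
v_t+a_2v_{xxx}&=c_{21}uu_x+c_{22}vv_x+d_{21}u_xv+d_{22}uv_x.
\end{aligned}\right.
\ee
The coefficients are real, $a_1a_2\ne0$, and the nonlinearity is not identically zero. Put
\[w=(w_1,w_2)=(u,v),\qquad r=a_2/a_1,\qquad \delta_j=d_{j1}-d_{j2}.\]
The system is in \emph{divergence form} if $\delta_1=\delta_2=0$. The Majda--Biello system is of this kind. The Hirota--Satsuma system \cite{HS}
\be\label{HS}
u_t+a_1u_{xxx}=-6a_1uu_x+c_{12}vv_x,\qquad v_t+v_{xxx}=-3uv_x
\ee
is not. With $H^s_0$ the mean-zero subspace of $H^s=H^s(\T)$, the data are taken in
\[\cH^s_1=H^s_0\times H^s_0,\quad \cH^s_2=H^s_0\times H^s,\quad \cH^s_3=H^s\times H^s_0,\quad \cH^s_4=H^s\times H^s.\]
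The components with unrestricted mean in $\cH^s_q$ are indexed by $J_1=\emptyset$, $J_2=\{2\}$, $J_3=\{1\}$, $J_4=\{1,2\}$.

\begin{definition}\label{def}
The system is \emph{analytically locally well-posed} (A-LWP) in $\cH^s_q$ if for each ball $B\subset\cH^s_q$ centered at $0$ there is $T>0$ such that every smooth datum in $B$ has a unique smooth solution on $[0,T]$, and the solution map extends to a real analytic map $B\to C([0,T];\cH^s_q)$. Otherwise it is \emph{analytically ill-posed} (A-IP). The \emph{critical index} $s^*$ is the infimum of those $s$ for which it is A-LWP, with $\inf\emptyset=\infty$.
\end{definition}

In the language of \cite{YZ}, the auxiliary uniqueness class is the closure of the smooth solutions. By Lemma \ref{mono}, the system is A-LWP for all $s>s^*$ and A-IP for all $s<s^*$. We write $\cC_q^*$ for the set of values of $s^*$ as the coefficients vary.

\subsection{Literature review}
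For the KdV equation in $H^s_0$ the threshold is $-\frac12$ \cite{B93,KPV,B97}. Oh \cite{Oh} found that the threshold of the Majda--Biello system depends on Diophantine properties of $r$, and he proved $C^3$ ill-posedness below it. Wang and Yang \cite{WY} have since determined the effect of a prescribed nonzero mean on that system.

Yang and Zhang \cite{YZ} obtained the sharp bilinear estimates in non-divergence form. In particular, they proved that (\ref{HS}) is A-LWP in $\cH^s_2$ for $s\ge-\frac14$ when $a_1<\frac14$. To our knowledge this has not been improved. On $\R$, Deiga \cite{D} has gone beyond the range of the bilinear estimates for (\ref{HS}) when $u$ and $v$ have different regularities.

\subsection{Weakly analytical ill-posedness}
In \cite{YZ} a system is called \emph{weakly} A-IP if one of its bilinear estimates in the Bourgain spaces fails. The main theorem there identifies the resulting sets of weak critical indices:
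\[\cC_1=\{-\tfrac12,\infty\}\cup[\tfrac12,1],\qquad \cC_q=\{-\tfrac12,-\tfrac14,\infty\}\cup[\tfrac12,1]\quad(q=2,3,4).\]
It is conjectured in \cite[Section 1.4]{YZ} that weakly A-IP and A-IP are equivalent for every cKdV system.

\subsection{Irrationality exponent and resonances}
Let $\mu(x)$ be the supremum of those $\mu$ for which $0<|x-m/n|<|n|^{-\mu}$ has infinitely many integer solutions. For $\rho\ge\frac14$ define
\[\kappa_\rho=\begin{cases}1,&\sqrt{12\rho-3}\in\Q,\\ \min\{1,\mu(\sqrt{12\rho-3})-2\},&\text{otherwise},\end{cases}\qquad s_\rho=\frac{1+\kappa_\rho}2 .\]
Here $s_\rho$ is the index of \cite{Oh,YZ}. One has $\kappa_\rho=0$ for almost every $\rho$. By Jarn\'\i k's theorem \cite{J}, $\kappa_\rho$ takes every value in $[0,1]$ on $\rho>1$. Let $x_1,x_2$ be the roots of
\[h_\rho(x)=x^2+x+\tfrac{1-\rho}3 .\]
When $r\neq1$ there are two \emph{types} of mixed interaction, with parameters
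\[\text{type I: }(\rho,c,d,d')=(r,c_{21},d_{11},d_{12}),\qquad \text{type II: }(\rho,c,d,d')=(1/r,c_{12},d_{22},d_{21}).\]

\begin{definition}
The \emph{order} of a type is $0$ if $\rho<\frac14$. Otherwise it is the number of nonzero entries of $(c,\ dx_1+d',\ dx_2+d')$. The \emph{index} of a type is $\kappa_\rho$ if its order is $1$, and $s_\rho$ if its order is at least $2$.
\end{definition}

The order counts the waves of a resonant triad that are forced by the other two.

\subsection{Main results}
Call (\ref{ckdv}) \emph{admissible} in $\cH_q^s$ if
\begin{itemize}
\item[(A1)] $\delta_j=0$ for each $j\notin J_q$;
\item[(A2)] for each $j$, the equation for $w_j$ has no term $w_l\,\partial_xw_{l'}$ with $l\in J_q$ and $a_{l'}=a_j$.
\end{itemize}
After exchanging $u$ and $v$ (and $\cH_2^s$ with $\cH_3^s$) if necessary, we may assume $|r|\ge1$. Put
\[\Gamma=(r-1)^2c_{11}+9r\,d_{21}-3(2r+1)d_{22}.\]

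\begin{theorem}\label{main}
Let $q\in\{1,2,3,4\}$ and $|r|\ge1$. If (\ref{ckdv}) is not admissible, then $s^*=\infty$. If it is admissible, the following hold.
\begin{enumerate}
\item[(a)] Let $r=1$. In non-divergence form, $s^*=\frac12$. In divergence form, write the nonlinearity as $\frac12\partial_x(w\circ w)$ with $\circ$ symmetric and bilinear. Then $s^*=-1$ if $(w\circ w)\circ w\equiv0$, and $s^*=-\frac12$ otherwise.
\item[(b)] Let $r\ne1$, and suppose that some type has positive order. Then $s^*$ is the largest index of such a type, except possibly in the family
\begin{center}{\rm(F1)}\quad both types have order $1$, or a type of order $1$ has $c=0$.\end{center}
In {\rm(F1)}, $s^*$ lies between the largest index and the largest $s_\rho$ of a type of positive order.
\item[(c)] Let $r\ne1$, and suppose that both types have order $0$. Then $s^*$ is given by Table \ref{tab}. In {\rm(F2)}, $s^*=-\frac12$ for every rational $r$. In {\rm(F3)}, $s^*=-\frac12$ for almost every $r$. For rational $r$ in {\rm(F3)}, $s^*=-\frac13$ if
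\be\label{conic}3z_1^2=3r\,z_2^2+(r-1)z_3^2\ee
has a nonzero integer solution, and $s^*=-\frac12$ if it has none.
\end{enumerate}
\end{theorem}

\begin{table}[ht]\centering\renewcommand\arraystretch{1.35}
\begin{tabular}{|l|c|}\hline
Coefficients of the nonlinearity & Critical index\\\hline
only $c_{12}$, or only $c_{21}$, is nonzero & $s^*=-1$\\\hline
(F2) $c_{12}c_{21}\ne0$ and all others vanish (so $r<0$) & $-1\le s^*\le-\frac12$\\\hline
(F3) $r\ge4$, $\delta_2\ne0$ and $\Gamma\ne0$ & $\max\{-\frac12,\frac{\kappa_r-2}3\}\le s^*\le-\frac13$\\\hline
all remaining cases & $s^*=-\frac12$\\\hline
\end{tabular}
\caption{Admissible systems with $r\neq1$ and both types of order $0$}\label{tab}
\end{table}

\begin{corollary}\label{conj}
The conjecture of \cite{YZ} is false. For $a_1<\frac14$, the system (\ref{HS}) is weakly A-IP in $\cH^s_2$ for all $s<-\frac14$. Yet it is A-LWP there for $s>-\frac13$, and for $s>-\frac12$ if $a_1<0$.
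\end{corollary}

The failure of the bilinear estimate is part of the sharp non-divergence estimates of \cite[Section 5]{YZ}. The well-posedness is contained in Theorem \ref{HSthm}.

\begin{corollary}
For every $q$,
\[\cC^*_q\cap(-\tfrac13,\infty]=[0,1]\cup\{\infty\}.\]
The negative critical indices of systems with rational $r$ are exactly $-1,-\frac12$ for $q=1$, and exactly $-1,-\frac12,-\frac13$ for $q=2,3,4$.
\end{corollary}
\begin{proof}
Theorem \ref{main} excludes all other values. The system whose only nonlinear coefficient is $c_{21}$ is always admissible. It has $s^*=\kappa_r$ for $r>1$ and $s^*=-1$ for $r=-1$. The system with only $d_{21}\ne0$ is admissible for $q=2,4$ when $r\neq1$. It has $s^*=-\frac12$ for $r=-1$ and $s^*=-\frac13$ for $r=7$. The case $q=3$ is symmetric. For $q=1$, KdV gives $-\frac12$, and (F3) violates (A1). Non-admissible systems exist for each $q$.
\end{proof}

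We do not determine $s^*$ in (F1) when the two bounds differ, in (F2) for irrational $r$, or in (F3) for a null set of irrational $r$. Consequently we do not know whether $\cC_q^*$ has further points in $(-1,-\frac13)$. We do not discuss the endpoint $s=s^*$.

\subsection{Organization of the paper}
Section \ref{S2} introduces the spaces and the resonance functions, Section \ref{S3} the Diophantine estimates, and Section \ref{S4} the linear estimates. Section \ref{S5} states the multilinear estimates and derives the upper bounds for $s^*$. These estimates are proved in Section \ref{S6}, and the lower bounds in Section \ref{S7}. The appendix treats (\ref{HS}).

\section{Fourier restriction spaces on $\T$}\label{S2}
We write $f(x,t)=\sum_k\int f(k,\tau)e^{i(kx+\tau t)}d\tau$, using one letter for a function and its transform. Let $\la k\ra=1+|k|$. Fix a dyadic $\Lam\ge1$ and put $T=1/\Lam$. Implicit constants never depend on $\Lam$. For a function regarded as a $j$-th component, put
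\[\lam=\tau-a_jk^3,\qquad \lam'=\tau-a_{3-j}k^3,\qquad \cD f=(\Lam+|\lam|)^{-1}f.\]
If $j\notin J_q$, its mode $k=0$ is always required to vanish. For dyadic $N\geq1$ and $L\ge\Lam$, let $f_{N,L}$ be the restriction of $f$ to $\la k\ra\in[N,2N)$, $\Lam+|\lam|\in[L,2L)$. For a weight $\omega$ define
\[\|f\|_\omega=\Big\|N^s\sum_L\omega(N,L)\|f_{N,L}\|_2\Big\|_{\ell^2_N},\qquad \|f\|_Y=\|\la k\ra^sf\|_{\ell^2_kL^1_\tau}.\]
Let $X$ be the space with weight $L^{1/2}$. Then $X\subset Y\subset C(\R;H^s)$. We also use the weaker weight
\[\omega_*(N,L)=\min\{L^{1/2},N^{1/2}L^{1/3}\}.\]

The nonlinearity $\cN_j(w,w)$ of the $j$-th equation is the sum over $l,l'$ of the convolutions of $w_l(k_1,\cdot)$ and $w_{l'}(k_2,\cdot)$ with symbols $\frac i2m^j_{ll'}(k_1,k_2)$, where
\[m^j_{ll}=c_{jl}(k_1+k_2),\qquad m^j_{12}(k_1,k_2)=m^j_{21}(k_2,k_1)=d_{j1}k_1+d_{j2}k_2 .\]
A \emph{triad} consists of the two input waves and the output wave, whose frequency is $k_3=k_1+k_2$. Its resonance function is
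\[H=H^j_{ll'}=a_lk_1^3+a_{l'}k_2^3-a_jk_3^3=\lam_3-\lam_1-\lam_2 .\]
With $N_i\sim\la k_i\ra$ dyadic, put $\fm=|m|N_3^sN_1^{-s}N_2^{-s}$ and $\Theta=\Nx^2\Nn$.

If the three waves have the same dispersion coefficient $a$, then $|H|=3|ak_1k_2k_3|$. Otherwise two waves have a coefficient $a$ and the third has $\rho a$, with $\rho$ the parameter of type I or II. Reverse the sign of the output frequency, and call the frequencies $p_1,p_2$ and $p_0$ respectively, so that $p_0+p_1+p_2=0$. Then
\be\label{H}H=-ap_0\big(3p_1^2+3p_1p_0+(1-\rho)p_0^2\big)=-3ap_0^3\,h_\rho(p_1/p_0).\ee
Up to sign, the symbols that produce the three waves are $cp_0$, $dp_1+d'p_0$ and $dp_2+d'p_0$. These formulas give the following.
\begin{itemize}
\item If $\Nn\ll\Nx$, then $|H|\sim\Nx^3$ when the two high waves have different dispersion coefficients. Otherwise $|H|\sim\Nx^2\min_i|k_i|$.
\item If $\Nn\sim\Nx\sim N\gg1$, then $|H|\sim N^3$ unless $p_1/p_0$ is close to a real root $x$ of $h_\rho$. Near a simple root, $|H|\sim N^2|p_1-xp_0|$.
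\end{itemize}
Call a triad \emph{regular} if $\la H\ra\gs\Theta$.

\begin{lemma}\label{triad}
For an admissible system, every triad with $m\ne0$ is regular, except in these cases:
\begin{enumerate}
\item[(R1)] $r\ne1$, $\Nn\sim\Nx$, and $p_1/p_0$ is close to a root for a type of positive order;
\item[(R2)] the same holds for a type with $\rho=\frac14$ and order $0$; then $|m|\ls b$ and $|H|\sim\Nx b^2$, where $b=|p_1+p_0/2|$;
\item[(R3)] $r=1$, the system is in non-divergence form, and $k_3=0$.
\end{enumerate}
Moreover, if $s\ge0$, or if $-\frac12<s<0$ and $|m|\ls N_3$, then
\be\label{m}\fm\ls\Nx\Nn^{-s}=\Nn^{-s-1/2}\Theta^{1/2}.\ee
\end{lemma}
\begin{proof}
A type of order $0$ with $\rho>\frac14$ has $c=d=d'=0$. One with $\rho=\frac14$ has $c=0$ and $d=2d'$. It remains to consider a zero frequency with two high waves of equal dispersion. If the zero frequency is an input, then $m=0$ by (A2). If it is the output, then $m=0$ outside (R3). The bound (\ref{m}) is clear when $N_3\sim\Nx$. When $N_3=\Nn$, the quantity $\fm$ is at most a constant times $\Nx^{1-2s}\Nn^s$ or $\Nx^{-2s}\Nn^{1+s}$ in the two cases, and (\ref{m}) follows.
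\end{proof}

\section{Diophantine estimates}\label{S3}
\begin{lemma}\label{dio}
Let $\rho\ge\frac14$, $\rho\ne1$ and $\eps>0$. Triads of this type with all frequencies of size $N$ satisfy $\la H\ra\gs N^{1-\kappa_\rho-\eps}$. For each root $x$ there is a sequence of them with $N\to\infty$, $p_1/p_0\to x$ and $\la H\ra\ls N^{1-\kappa_\rho+\eps}$.
\end{lemma}
\begin{proof}
The roots are $-\frac12\pm\frac16\sqrt{12\rho-3}$. If they are rational, the first bound is trivial and $H=0$ can be attained. Otherwise they are simple and have irrationality exponent $\mu(\sqrt{12\rho-3})$, so both claims follow from (\ref{H}).
\end{proof}

We shall use a theorem of Gauss (see \cite[Chapter 8]{M}): a nondegenerate hyperbola with rational coefficients and irrational asymptotic directions has either no integer points or infinitely many.

For $r\ge4$, consider integers $p_1,p_2,p_3$ of comparable size $N$ whose sum $k$ satisfies $n:=\la k\ra\ll N$. Put
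\[\Phi_j=a_1(p_1^3+p_2^3)+a_2p_3^3-a_jk^3 .\]
We say that $r$ satisfies (D) if, for every $\eps>0$ and all such triples,
\be\tag{D}\min\{\la\Phi_2\ra,\ |\Phi_1|+n^2\}\gs N^{1-\eps}/n .\ee
The constant may depend on $\eps$ and on the constants of comparability.

\begin{lemma}\label{hid}
Condition {\rm(D)} holds for almost every $r\ge4$, and for every rational $r\ge4$ such that (\ref{conic}) has no nonzero integer solution. If $r\geq4$ is rational and (\ref{conic}) has such a solution, then there are triples with $k$ fixed, $\Phi_2=0$, $N\to\infty$ and $(p_1,p_2)/p_3\to(x_1,x_2)$, the roots of $h_r$.
\end{lemma}
\begin{proof}
The quantity $\Phi_j/a_1$ is affine in $r$ with slope of size $N^3$. Hence $|\Phi_j/a_1|\le N^{1-\eps}/n$ holds on a set of $r$ of measure $O(N^{-2-\eps}/n)$. Summing over $(p_1,p_2,k)$ gives $O(N^{-\eps}\log N)$, and the Borel--Cantelli lemma applies.

With $z_1=p_1-p_2$, $z_2=p_3+k$ and $z_3=p_1+p_2$ we have
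\[\Phi_2=\tfrac14a_1z_3\big(3z_1^2-3rz_2^2-(r-1)z_3^2\big).\]
If $r$ is rational and (\ref{conic}) has no solution, then $|\Phi_2|\gs N$. Since $\Phi_1-\Phi_2=O(n^3)$, either $|\Phi_1|\gs N$ or $n^2\gs N/n$. This proves (D).

Suppose that (\ref{conic}) has a solution. If $12r-3$ is a rational square, take $k=0$ and $(p_1,p_2)=(x_1,x_2)p_3$. Otherwise the solution, which we may take even, has $k=(z_2+z_3)/2\ne0$. For this $k$, equation (\ref{conic}) reads
\[3z_1^2=(4r-1)z_3^2-12rkz_3+12rk^2 .\]
The right side has discriminant $48r(1-r)k^2\ne0$, so Gauss's theorem gives infinitely many integer points. Doubling them makes the $p_i$ integers. The asymptotic directions give the stated limit.
\end{proof}

\begin{lemma}\label{pell}
For rational $r<0$ there are integers $k_1,\dots,k_4$ with sum $0$ and $|k_i|\sim|k_1+k_2|\sim N\to\infty$ such that $k_1^3+k_2^3+k_3^3+rk_4^3$ stays bounded.
\end{lemma}
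\begin{proof}
Put $t=3/(1-r)$, $A=k_1+k_2$, $z=k_1-k_2$ and $k_4=tA+e$. The expression equals
\[(r-1)e^3+\tfrac A4\big(3z^2-\alpha A^2-\beta Ae-48e^2\big),\]
with $\beta\in\Q$ and $\alpha=4(1+t)^3-4rt^3-1>3$. We make the bracket vanish. If $3\alpha$ is a rational square, take $e=0$. Otherwise take $e=1$. The resulting conic contains $(A,z)=(0,4)$. It is nondegenerate, since a pair of conjugate irrational lines would have rational points only on $z=0$. Apply Gauss's theorem and clear denominators. The sizes are as claimed because $t>0$ and $z^2/A^2\to\alpha/3>1$.
\end{proof}

\section{Linear estimates}\label{S4}
Let $U(t)$ be the linear group, and let $\psi\in C_0^\infty(\R)$ equal $1$ on $[-1,1]$. Put $\mathcal L\varphi=\psi(t/T)U(t)\varphi$. Define $\cI=\cR+\cJ$, where $\cR F=\mathbf 1_{|\lam|>\Lam}F/(i\lam)$ and the $k$-th Fourier coefficient of $\cJ F$ is
\[e^{ia_jk^3t}\psi(t/T)\int F(k,\tau)\frac{\mathbf 1_{|\lam|\le\Lam}e^{i\lam t}-1}{i\lam}\,d\tau .\]
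On $[0,T]$ we have $\cI F=\int_0^tU(t-t')F(t')\,dt'$.

\begin{lemma}\label{lin}
We have $|\cR F|\le2|\cD F|$. If $g=\mathcal L\varphi$ or $g=\cJ F$, then
\[|g(k,\tau)|\ls\Lam^{-1}(1+|\lam|/\Lam)^{-20}\beta(k),\]
where $\|\la k\ra^s\beta\|_{\ell^2}$ is bounded by $\|\varphi\|_{H^s}$ or $\|\cD F\|_Y$ respectively.
\end{lemma}
\begin{proof}
The function of $t$ that multiplies $e^{ia_jk^3t}F(k,\tau)$ in $\cJF$ is $(\Lam+|\lam|)^{-1}$ times a bump function of $t/T$, uniformly in $\lam$. The same reasoning applies to $\mathcal L\varphi$.
\end{proof}

\begin{lemma}\label{mono}
A system that is A-LWP in $\cH^s_q$ is A-LWP in $\cH^{s'}_q$ for all $s'>s$.
\end{lemma}
\begin{proof}
It suffices to treat $s'=s+\vartheta$ with $0<\vartheta<1$. Near each point of $B$, the solution map $K$ has a holomorphic Lipschitz extension to a complex ball of $\cH^s_q$. By uniqueness and density, $K$ commutes with translations. So on a smaller complex ball, and for small $|h|$,
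\[\sup_t\|K(\varphi)(\cdot+h)-K(\varphi)\|_{H^s}\ls\|\varphi(\cdot+h)-\varphi\|_{H^s}.\]
Square this and integrate against $|h|^{-1-2\vartheta}dh$. It follows that $K$ is locally bounded from complex $\cH^{s'}_q$ to $C([0,T];\cH^{s'}_q)$. Since it is holomorphic into a larger space, it is holomorphic into this one.
\end{proof}

\section{Multilinear estimates and well-posedness}\label{S5}
In Sections \ref{S5} and \ref{S6} the system is admissible, and $\theta>0$ is a small exponent depending on $s$. The first estimate is essentially that of \cite{Oh,YZ}.

\begin{proposition}\label{P1}
The estimate $\|\cD\cN(w,\tilde w)\|_X\ls\Lam^{-\theta}\|w\|_X\|\tilde w\|_X$ holds in each of these cases:
\begin{enumerate}
\item[(i)] $r=1$ and $s>\frac12$;
\item[(ii)] $r\ne1$, $s>0$, and $s>s_\rho$ for each type of positive order;
\item[(iii)] $-\frac12<s<0$, the system is in divergence form, and either $r=1$ or both types have order $0$.
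\end{enumerate}
\end{proposition}

Next suppose that one type has $\rho>\frac14$, $c\ne0$ and $d=d'=0$. Let $w_l$ be the component whose square carries the coefficient $c$. For $0<\eps<s<1$ put
\[M(N)=N^{2-2s+2\eps},\qquad\omega_0(N,L)=\min\{L^{1/2},LM(N)^{-1/2}\},\]
and define
\[\|f\|_\dagger=\big\|\la k\ra^s\min\{|\lam|,M(\la k\ra)^{1/2}\}f\big\|_2,\]
\[\|w\|_V=\sum_j\big(\|w_j\|_Y+\Lam^{1/2}\|w_j\|_{L^2H^s}+\|w_j\|_{\omega_0}\big)+\Lam^{-1/2}\|w_l\|_\dagger .\]

\begin{proposition}\label{P2}
In this setting let $\kappa_\rho<s<1$. Suppose that the other type, with parameter $\rho'$, has order $0$ or satisfies $s>s_{\rho'}$. Then for small $\eps$,
\[\|\cD\cN(w,\tilde w)\|_V\ls\Lam^{-\theta}\|w\|_V\|\tilde w\|_V .\]
\end{proposition}

Finally let $|r|\ge1$ and $r\ne1$, let both types have order $0$, and let the system be in non-divergence form. Then either $r<0$, or
\be\label{hidden}r\ge4,\qquad c_{21}=d_{11}=d_{12}=0,\qquad\delta_2\ne0,\qquad c_{22}=0,\ee
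where $c_{22}=0$ comes from (A1) and (A2). Fix constants $C_0\gg1\gg\gamma_0\gg\gamma_1\gg\gamma_2>0$ depending on $r$, with $\gamma_2C_0\ll1$.

Let $\omega_j=\omega_*$ if $j\in J_q$, and $\omega_j=L^{1/2}$ otherwise. Put
\[\|w\|_W=\sum_j(\|w_j\|_{\omega_j}+\|w_j\|_Y).\]
For each component, let $\cZ=\{\Lam+|\lam'|\le\gamma_0\la k\ra^3\}$. This is a neighborhood of the dispersion curve of the \emph{other} component, and $|\lam|\sim\la k\ra^3$ on it. Define
\[\|f\|_Z=\big\|\la k\ra^{s+3}(\Lam+k^2+|\lam'|)^{-1/2}\mathbf 1_{\cZ}f\big\|_2 .\]

Let $E(u,v)$ be the part of $u_xv$ in which $\la k_3\ra\le\gamma_2|k_1|$, where $k_1$ is the frequency of $u$. Write
\[\cN_j=G_j+\delta_jE .\]
The symbols of $G$ are $O(N_3)$. With $\Xi=\gamma_1|k_1|^3$, split $E=E^a+E^b+E^1+E^2$ as follows. The part $E^a$ has $\Lam+|\tau_3|>\Xi$. The other three have $\Lam+|\tau_3|\le\Xi$, together with
\[E^b:\ |\lam_1|,|\lam_2|>\Xi;\qquad E^1:\ |\lam_2|\le\Xi;\qquad E^2:\ |\lam_1|\le\Xi .\]
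We have the identity
\be\label{near}\lam_1'=\tau_3-\lam_2-a_2(k_1^3+k_2^3).\ee
It shows that $E^1$ involves $u$ only on $\cZ$. Likewise $E^2$ involves $v$ only on $\cZ$. In particular these two regions are disjoint.

If $r<0$, put $G^\sharp=0$. In case (\ref{hidden}), let $G^\sharp$ consist of the parts of $c_{11}uu_x$ in $G_1$, and of $d_{21}u_xv+d_{22}uv_x$ in $G_2$, in which $\max|k_i|\le C_0\min|k_i|$. Let $\cT(u,\tilde u,v)$ be the trilinear operator, symmetric in $u$ and $\tilde u$, such that
\[\cT(u,u,v)=E^1(\cR G_1^\sharp(w,w),v)+E^2(u,\cR G^\sharp_2(w,w)).\]

\begin{proposition}\label{P3}
Let $-\frac12<s<-\frac14$. In case (\ref{hidden}), assume also that $s>-\frac13$, or $\Gamma=0$, or {\rm(D)} holds. Then
\be\label{G}\|\cD G(w,\tilde w)\|_X+\|\cD(G-G^\sharp)(w,\tilde w)\|_Z\ls\Lam^{-\theta}\|w\|_W\|\tilde w\|_W .\ee
Let $F$ be one of $E^a(u,v)$, $E^b(u,v)$, $E^1(y_1,v)$, $E^2(u,y_2)$, $\cT(u,\tilde u,v)$, regarded as a $j$-th component with $\delta_j\ne0$. Then $\|\cD F\|_W+\|\cD F\|_Z$ is bounded by $C\Lam^{-\theta}$ times the product of the norms of the arguments. Here $y_1,y_2$ are measured in $Z$ and the other arguments in $W$.
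\end{proposition}

\begin{proof}[Proof of the upper bounds in Theorem \ref{main}]
Lemma \ref{lin} bounds $\mathcal L\varphi$ and $\cJ F$ in each of $X,V,W,Z$. For $Z$ one uses that $|\lam|\sim\la k\ra^3\gs\Lam$ on $\cZ$. Under Proposition \ref{P1} or \ref{P2}, we solve $w=\mathcal L\varphi+\cI\cN(w,w)$ by contraction, with $\Lam$ large in terms of $\|\varphi\|_{H^s}$. Under Proposition \ref{P3}, we solve by contraction in $W\times Z$ the system
\[w=\mathcal L\varphi+\cI F,\qquad y=\mathbf 1_\cZ\big(\mathcal L\varphi+\cJ F+\cR(F-G^\sharp(w,w))\big),\]
\[F_j=G_j(w,w)+\delta_j\big[(E^a+E^b)(u,v)+E^1(y_1,v)+E^2(u,y_2)+\cT(u,u,v)\big].\]
Condition (A1) preserves the mean-zero constraints. The contractions work for complex data, so $\varphi\mapsto w\in Y$ is analytic.

This map commutes with translations. Hence, for smooth $\varphi$, all $x$-derivatives of $w$ lie in $Y$, and all convolutions converge absolutely. In the last case $y=\mathbf 1_\cZ(w-\cR G^\sharp)$, so $F=\cN(w,w)$. Thus $w$ is a smooth solution on $[0,T]$.

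Smooth solutions are unique by Proposition \ref{P1} with $s=2$. Indeed, a smooth function multiplied by $\psi(t/T)$ is bounded in $X$ uniformly in $\Lam$. So the restriction norm on $[0,T]$ of the difference of two solutions is at most $C\Lam^{-\theta}$ times itself.

By Lemmas \ref{hid} and \ref{mono}, this gives every upper bound except $-1$. In part (b) outside (F1), we use Proposition \ref{P2} if there is a type of order $1$ and the largest index is less than $1$. In the rest of part (b) we use Proposition \ref{P1}(ii).

In the two cases with $s^*=-1$, the solution is exactly the sum of its linear and quadratic Picard terms. For $r\ne1$ this is clear. For $r=1$, choose $e\in\R^2$ with $f=e\circ e\ne0$. Then $f\circ e=0$, so $e$ and $f$ are independent. Polarizing $(w\circ w)\circ w=0$ gives $f\circ f=0$, so all triple products vanish. In both cases $|m|/\la H\ra\ls(\la k_1\ra\la k_2\ra)^{-1}$, by (\ref{H}) or by (A2). Each Fourier coefficient of the quadratic term is therefore $O(\|\varphi\|_{H^{-1}}^2)$. Since $\sum\la k\ra^{-2}<\infty$, the system is A-LWP for $s=-1$.
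\end{proof}

\section{Proofs of the multilinear estimates}\label{S6}
\subsection{Idea of the proof}
The index $-\frac14$ comes from the term $E$, in two ways.
\begin{itemize}
\item The low-frequency output may have modulation $N^3$. The weight $\omega_*$ absorbs this. Such an output lies in a component with unrestricted mean, and (A2) prevents that component from transporting high frequencies resonantly.
\item One input may lie near the curve of the other component. The norm $Z$ shows that little mass lies there. The exception is $G^\sharp$, which leads to the cubic resonance in (F3).
\end{itemize}
Several tools are borrowed. The dyadic estimates are in the style of \cite{B93,T}, and the floor $L\ge\Lam$ is as in \cite{IKT}. Weakening the weight at high modulation is an idea of Bejenaru and Tao \cite{BT}, and weights involving a second curve appear in \cite{KT}. Inserting the equation into a factor of high modulation goes back to Bourgain \cite{B97}.

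\subsection{Auxiliary results}
All our norms depend only on $|f|$, so we may take all transforms nonnegative. The reflection $(k,\tau)\to(-k,-\tau)$ preserves the dyadic blocks, so dual functions can be treated like inputs.

\begin{lemma}\label{block}
For $i=1,2$, let $f_i$ have $L^2$ norm $1$ and support in $\la k\ra\sim N_i$, $|\tau-\alpha_ik^3|\ls L_i$, where $\alpha_i\in\{a_1,a_2\}$ and $1\le L_1\le L_2$.
\begin{enumerate}
\item[(a)] $\|f_1*f_2\|_2\ls L_1^{1/2}L_2^{1/4}$.
\item[(b)] $\|f_1*f_2\|_2\ls L_1^{1/2}$ if $\min N_i\ll\max N_i$ and $L_2\ls\max N_i^2$.
\item[(c)] $\|f_1*f_2\|_2\ls\omega_*(N_1,L_1)\,\omega_*(N_2,L_2)\,L_2^{-1/12}$.
\item[(d)] Let $\Omega$ be a set of triads such that, for some $i$, each value of $k_i$ occurs in at most $\nu$ of them. The trilinear convolution form of arbitrary functions, restricted to $\Omega$, is bounded by $\nu^{1/2}$ times the $\ell^2L^1$ norm of any one factor times the $L^2$ norms of the other two. The restricted convolution also maps $\ell^2L^1\times\ell^2L^1$ to $\ell^2L^1$ with norm at most $\nu^{1/2}$. On a dyadic frequency block one may take $\nu\ls\Nn$.
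\end{enumerate}
\end{lemma}
\begin{proof}
Part (d) is Young's inequality in $\tau$ followed by Cauchy--Schwarz on $\Omega$.

For (a) and (b), by Cauchy--Schwarz it suffices to count, for fixed $(k,\tau)$, the integers $k_1$ with
\[|\alpha_1k_1^3+\alpha_2(k-k_1)^3-\tau|\ls L_2 .\]
Unless $\alpha_1=\alpha_2$ and $k=0$, this polynomial has degree $2$ or $3$ and leading coefficient $\gs1$ in size. The count is then $O(L_2^{1/2})$. The mode $k=0$ is covered by (d) with $\nu=1$. In (b) the derivative has size $\max N_i^2$, so the count is $O(1)$.

For (c), note that $\omega_*\ge L^{1/3}$. If $\omega_*(N_1,L_1)=L_1^{1/2}$, use (a). Otherwise (d) gives the bound $N_1^{1/2}L_1^{1/2}=\omega_*(N_1,L_1)L_1^{1/6}$, which suffices.
\end{proof}

By a \emph{piece} we mean the part of a bilinear operator with $N_1,N_2,N_3$ fixed and $\la H\ra$ of a fixed dyadic size $\eta$. By Section \ref{S2}, each frequency block contains $O(\log2\Nn)$ pieces. The two largest frequencies are comparable. Hence a bound for the pieces with a factor $\Nn^{-\eps}$ can be summed by Cauchy--Schwarz. We use this without further comment.

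\begin{lemma}\label{good}
Let each of $\omega^1,\omega^2$ be $L^{1/2}$ or $\omega_*$. Suppose that the symbol of a bilinear operator $P$ satisfies
\[\fm\ls\Nn^{-\eps}\min\{\la H\ra^{1/2},\ \omega^1(N_1,\la H\ra),\ \omega^2(N_2,\la H\ra)\}.\]
Then $\|\cD P(f,g)\|_X\ls\Lam^{-1/12}\|f\|_{\omega^1}\|g\|_{\omega^2}$.
\end{lemma}
\begin{proof}
Fix a piece and modulations $L_1,L_2,L_3$, and argue by duality. The dual function carries the weight $L_3^{1/2}$. Since $L_{\max}\gs\eta$, the weight of the factor with the largest modulation is $\gs\Nn^\eps\fm$. Put that factor in $L^2$ and apply Lemma \ref{block}(c) to the other two. This gives $\Nn^{-\eps}L_{\rm med}^{-1/12}$. For fixed $L_1,L_2$, either $L_3\ls\max\{L_1,L_2\}$ or $L_3\sim\eta$. The sum over $L_3\geq\Lam$ is therefore $O(\Nn^{-\eps}\Lam^{-1/12})$.
\end{proof}

\subsection{Proof of Proposition \ref{P1}}
We check that $\fm\ls\Nn^{-\eps}\la H\ra^{1/2}$ and apply Lemma \ref{good}. For regular triads this is (\ref{m}). In (R1), $\fm\ls\Nx^{1-s}$, and Lemma \ref{dio} applies because $s>s_\rho$. In (R2),
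\[\fm\ls b\Nx^{-s}\ls\Nx^{-s-1/2}|H|^{1/2}.\]
In (R3), $\Nn=1$ and $\fm\ls\Nx^{1-2s}\ls1$. \qed

\subsection{Proof of Proposition \ref{P2}}
Normalize the inputs in $V$, and write $N=\Nx$ and $M=M(N)\le N^2$. By Lemma \ref{dio} we can choose $\eps$ so that the triads (R1) satisfy $\eta\gs N^\eps M^{1/2}$ for the given type, and $\eta\gs M$ for the other type. We shall use
\be\label{L2}\|\cD F\|_V\ls\Lam^{-1/2}\|F\|_{L^2H^s}.\ee
Call a piece \emph{bad} if it falls under (R1) with $\eta\ll M$. A bad piece has two inputs $w_l$ and output $w_{3-l}$.

\medskip\noindent{\bf Case 1: the piece is not bad.} We claim that, with $\nu$ as in Lemma \ref{block}(d),
\be\label{nu}\fm\,\nu^{1/2}\ls\Nn^{-\eps}\omega_0(N,\eta).\ee
\begin{itemize}
\item For regular triads, $\eta\gs\Theta\geq M$ and $\nu\ls\Nn$, so (\ref{m}) suffices.
\item In (R1), $\eta\gs M$ and $\nu\ls1+\eta/N^2$. Hence $\fm\nu^{1/2}\ls N^{1-s}+N^{-s}\eta^{1/2}\ls N^{-\eps}\eta^{1/2}$.
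\item In (R2), $\frac12\le b\ls N$, $\nu\ls b$ and $\eta\sim Nb^2$. Hence $\fm\nu^{1/2}\ls b^{3/2}N^{-s}$, while $\omega_0(N,\eta)\sim\min\{N^{1/2}b,\ N^{s-\eps}b^2\}$.
\end{itemize}
Let $F$ be the output. Where an input has modulation $L\gs\eta$, measure it with the weight $\omega_0$ and measure the other input in $Y$. Lemma \ref{block}(d) and (\ref{nu}) give $\|F\|_{L^2H^s}\ls\Nn^{-\eps}$, and we apply (\ref{L2}).

Elsewhere $|\lam_3|\sim\eta$. Measuring the inputs in $L^2H^s$ and $Y$ gives
\[\|F\|_{L^2H^s}\ls\Nn^{-\eps}\omega_0(N,\eta)\Lam^{-1/2}.\]
Since $\omega_0\le\eta^{1/2}$ and $\omega_0\le\eta M^{-1/2}$, both $\|\cD F\|_X$ and $\|\cD F\|_\dagger$ are $O(\Nn^{-\eps}\Lam^{-1/2})$. These two norms control $V$.

\medskip\noindent{\bf Case 2: the piece is bad.} Now $\nu\ls1$ and $\fm\ls N^{-\eps}M^{1/2}$, and the norm $\dagger$ is not required of the output. We have $\|F\|_{L^2H^s}\ls\fm\Lam^{-1/2}$. By (\ref{L2}) this gives the crude bound $\|\cD F\|_V\ls N/\Lam$. It also gives $\|\cD F\|_{\omega_0}\ls N^{-\eps}\log(2N)$.

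It remains to bound $\|\cD F\|_Y$ and $\Lam^{1/2}\|\cD F\|_{L^2H^s}$. Where $|\lam_3|\ge|H|/3$, Lemma \ref{block}(d) bounds both by $\fm/\eta\ls N^{-\eps}$. Elsewhere an input has $|\lam|\gs M^{1/2}$. Measuring it by $\dagger$ gives
\[\|F\|_{L^2H^s}\ls\fm M^{-1/2}\Lam^{1/2}\ls N^{-\eps}\Lam^{1/2},\]
and (\ref{L2}) applies. Altogether
\[\|\cD F\|_V\ls\min\{N^{-\eps/2},N/\Lam\}\ls N^{-\eps/4}\Lam^{-\eps/8}.\qquad\qed\]

\subsection{Proof of Proposition \ref{P3}}
Put $\sigma=s+\frac12>0$ and normalize all arguments.

\medskip\noindent{\bf Step 1: $G$ in $X$.} Every triad of $G$ is regular or falls under (R2). So $\fm\ls\Nn^{-\sigma}\la H\ra^{1/2}$, as in the proof of Proposition \ref{P1}. For an input with $N_i\sim\Nx$ we have $\omega_*(N_i,\la H\ra)\sim\la H\ra^{1/2}$.

Consider an input $w_l$ with $l\in J_q$ and frequency $\Nn\ll\Nx$. If the two high waves have different dispersion, then $\omega_*(\Nn,\la H\ra)\sim\Theta^{1/2}$. If they have the same dispersion, then (A2) gives $|m|\ls\Nn$. In that case $\fm\ls\Nn^{1-s}$, while $\omega_*(\Nn,\la H\ra)\gs\Nn^{3/2}$. So Lemma \ref{good} applies.

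\medskip\noindent{\bf Step 2: $G-G^\sharp$ in $Z$.} Put $L'=\Lam+k_3^2+|\lam_3'|$. Then
\be\label{Z}\|\cD F\|_Z\sim\|\la k\ra^s(L')^{-1/2}\mathbf 1_\cZ F\|_2 .\ee
Where $L'\gs\Theta$, the bound (\ref{m}) and Lemma \ref{block}(c) give $\Nn^{-\sigma}\Lam^{-1/12}$.

Suppose that $L'\ll\Theta$. Then no input has frequency zero, and $k_3\ne0$ on $\cZ$. Let $H'=H^{3-j}_{ll'}$ be the resonance function relative to the other curve. We claim that $|H'|\gs\Theta$. By Section \ref{S2}, only comparable frequencies near a real root need attention. For $r<0$ there are no real roots. In case (\ref{hidden}) these triads have been removed with $G^\sharp$, since for the remaining term $c_{12}vv_x$ the function $H'$ is that of three $v$-waves.

Hence some input has modulation $\gs\Theta$. Let $\omega$ be its weight.
\begin{itemize}
\item If $N_3\sim\Nn$, then $\omega\gs\Theta^{1/2}$ and $(L')^{1/2}\gs\Nn^{1/2}\Lam^{1/4}$.
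\item If $N_3\sim\Nx$, then $(L')^{1/2}\gs\Nx$ and $\omega\gs\max\{\Nn^{3/2},\Lam^{1/3}\}\geq\Nn\Lam^{1/9}$.
\end{itemize}
In both cases $(L')^{1/2}\omega\gs\Theta^{1/2}\Nn^{1/2}\Lam^{1/9}$. Lemma \ref{block}(d), with the other input in $Y$, gives $\Nn^{-\sigma}\Lam^{-1/9}$. This proves (\ref{G}).

In the remaining steps the inputs have frequency $\sim N$ and the output has frequency $\sim n\ll N$. It suffices to gain a factor $N^{-\eps}\Lam^{-\theta}$. We shall use
\[n^{\sigma}N^{-1-2s}\le N^{-\sigma}.\]

\medskip\noindent{\bf Step 3: $E^a$.} The output does not meet $\cZ$, and its modulation $L$ is $\gs N^3$. Its component lies in $J_q$ by (A1). By Lemma \ref{block}(c),
\[\|\cD E^a\|_{\omega_*}\ls\sum_{L\gs N^3}n^{\sigma}L^{-2/3}N^{1-2s}\Lam^{-1/12}\ls N^{-\sigma}\Lam^{-1/12}.\]
By Lemma \ref{block}(d),
\[\|\cD E^a\|_Y\ls n^\sigma N^{1-2s}(\Lam+N^3)^{-1}\ls N^{-\sigma}\Lam^{-1/3}.\]

\medskip\noindent{\bf Step 4: $E^b$, $E^1$, $E^2$.} From now on $\Lam+|\tau_3|\ls N^3$. An \emph{output block} is a set on which $\la k\ra\sim n$ and either $\Lam+|\lam|\sim L_0$ or $\Lam+k^2+|\lam'|\sim L_0$. There are $O(\log^2N)$ of them. By (\ref{Z}), it suffices to bound $n^sL_0^{-1/2}\|F\|_2$ on each.

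For $E^b$, both input weights are $\gs N^{3/2}$. Lemma \ref{block}(d), with the dual function in $\ell^2L^1$, gives
\[n^\sigma N^{-2-2s}\ls N^{-\sigma}\Lam^{-1/3}.\]

For $E^1$, let $v$ have modulation $L_2\ls N^3$, so that its weight is $\sim L_2^{1/2}$. Put $L=\max\{L_0,L_2\}$. By (\ref{near}), $\Lam+k_1^2+|\lam_1'|\ls nN^2+L$. So the relevant part of $y_1$ has $L^2$ norm $\ls N^{-s-3}(n^{1/2}N+L^{1/2})$. Apply Lemma \ref{block}(a) and (d) to $v$ and the dual function. The resulting bound is
\[n^sN^{-2-2s}(n^{1/2}N+L^{1/2})\min\{L^{-1/4},n^{1/2}L^{-1/2}\}\ls n^\sigma N^{-1-2s}(\Lam^{-1/4}+N^{-1})\ls N^{-\sigma}\Lam^{-1/4}.\]
The term $E^2$ is symmetric.

\medskip\noindent{\bf Step 5: $\cT$.} Let $u,\tilde u,v$ have frequencies $p_1,p_2,p_3$, all of size $N$. The symbol of $\cT$ is
\be\label{sym}\frac i2\Big[\chi_0\frac{c_{11}(p_1+p_2)^2}{\lam_{12}}+\chi_1\frac{p_1(d_{21}p_2+d_{22}p_3)}{\lam_{23}}+\chi_2\frac{p_2(d_{21}p_1+d_{22}p_3)}{\lam_{13}}\Big].\ee
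Here the $\chi_i$ are products of the cutoffs in the definition of $\cT$, and the $\lam_{ii'}$ are the values of $\lam$ at the intermediate waves. These have size $N^3$, so the symbol is $O(N^{-1})$.

Let $L$ be the largest of $L_0$ and the three input modulations. Pair the dual function with the input of largest modulation, and apply Lemma \ref{block}(c) to the other two inputs.

If $L>N^2$, then either the paired input has weight $\gs N$, or $L_0^{1/2}>N$ and that input has modulation at most $N^2$. In both cases Lemma \ref{block}(d) gains $n^{1/2}/N$. The total is
\[n^\sigma N^{-2-3s}\Lam^{-1/12}\le N^{-1/2}\Lam^{-1/12}.\]

If $L\le N^2$, Lemma \ref{block}(b) gains $L^{-1/2}$, and the total is
\be\label{tot}n^sN^{-1-3s}L^{-1/2}\Lam^{-1/12}.\ee
This suffices if $s>-\frac13$. For the two kinds of output block we have $L\gs\la\Phi_2\ra$ and $L\gs|\Phi_1|+n^2$ respectively. So under (D), the quantity (\ref{tot}) is $O(N^{-2\sigma+\eps}\Lam^{-1/12})$.

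Finally let $\Gamma=0$ and $L\le N^2$. We claim that (\ref{sym}) is $O(n/N^2)$. The extra factor $n/N$ then reduces (\ref{tot}) to $O(N^{-2\sigma}\Lam^{-1/12})$.

To prove the claim we may assume that $N$ is large and that $n/N$ is much smaller than $\gamma_2$. Since $|\Phi_j|\ls N^2$, formula (\ref{H}) gives $|h_r(p_1/p_3)|\ls n/N$. The roots of $h_r$ are simple. So, for a suitable labeling, $(p_1,p_2)/p_3=(x_1,x_2)+O(n/N)$. All cutoffs then equal $1$. Up to errors $O(nN^2)$, the numbers $\lam_{12},\lam_{23},\lam_{13}$ equal $a_2-a_1$ times $-p_3^3$, $p_1^3$, $p_2^3$. The bracket in (\ref{sym}) is therefore $B(p)/(a_2-a_1)+O(n/N^2)$, where
\[B(p)=-\frac{c_{11}}{p_3}+\frac{d_{21}p_2+d_{22}p_3}{p_1^2}+\frac{d_{21}p_1+d_{22}p_3}{p_2^2}.\]
From $x_1x_2=\frac{1-r}3$, $x_1^2+x_2^2=\frac{1+2r}3$ and $x_1^3+x_2^3=-r$ we obtain
\be\label{B}B(x_1,x_2,1)=-\Gamma/(r-1)^2 .\ee
Since $B$ is homogeneous of degree $-1$, the claim follows. \qed

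\section{Sharpness of the critical indices}\label{S7}
We test the Picard iterates, as in \cite{B97,Oh}. In Sections \ref{S71} and \ref{S72} we drop the normalization $|r|\ge1$, so that $u$ and $v$ play symmetric roles.

Suppose that the system is A-LWP in $\cH^s_q$. By Lemma \ref{mono}, the Taylor coefficients of the solution map at $0$ are the Picard terms. They are bounded multilinear maps on complexified $\cH^s_q$.

Write $(l,k)$ for the datum $e^{ikx}$ placed in the $l$-th component. Evaluate the $n$-linear term at $(l_i,k_i)$, $1\le i\le n$, and let $k=\sum k_i$. Up to a fixed constant, its $j$-th component is $e^{i(kx+a_jk^3t)}\cA_n(t)$, and
\be\label{test}\sup_{0\le t\le T}|\cA_n(t)|\ls\la k\ra^{-s}\prod_i\la k_i\ra^s .\ee
We have $\cA_2=im\int_0^te^{iHt'}dt'$, so $\sup|\cA_2|\sim|m|/\la H\ra$. Also
\[\cA_3=-\sum mm'\int_0^t\!\!\int_0^{t'}e^{i(\Phi-H)t'+iHt''}dt''dt',\qquad\Phi=\sum_ia_{l_i}k_i^3-a_jk^3 .\]
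The sum runs over the three choices of the pair that interacts first and the two choices of the intermediate component. The quantities $m,H$ belong to the first interaction, and $m'$ to the second. If $|H|\sim N^3\gg|\Phi|$ and all frequencies are $O(N)$, the corresponding term equals
\be\label{term}i\frac{mm'}H\int_0^te^{i\Phi t'}dt'+O(N^{-4}).\ee

\subsection{Non-admissible systems and nonnegative indices}\label{S71}
If (A1) fails, then $\frac d{dt}\int w_j=\delta_j\int u_xv\ne0$ for small multiples of $(\cos x,\sin x)$, so the solution leaves $\cH^s_q$. If (A2) fails, the data $(l,0),(l',N)$ give $H=0$ and $|m|\sim N$, which contradicts (\ref{test}) for every $s$. If $r=1$ and $\delta_j\ne0$, the data $(1,N),(2,-N)$ give $s\ge\frac12$.

For a type of positive order, one of the three symbols has size $N$ along the triads of Lemma \ref{dio}. Then $\cA_2$ gives $s\ge\kappa_\rho$.

Suppose that type I has order at least $2$. We must show $s\ge s_r$. We may assume that the roots are irrational, since otherwise $s_r=\kappa_r$. Take the triads of Lemma \ref{dio} with $p_1/p_0\to x=x_1$. Use the data $(1,p_1),(l,K),(l,-K)$ and the output $j=1$, so that $\Phi=0$. The pair $(K,-K)$ contributes nothing. Four terms remain, labeled by the sign of $K$ and the intermediate component. After relabeling the roots, one of the following cases holds.

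\begin{itemize}
\item \emph{Both numbers $dx_i+d'$ are nonzero.} Take $(l,K)=(2,p_0)$. The main term is $(+,1)$. For the terms $(-,1)$, $(+,2)$, $(-,2)$, the ratio $H/(a_1p_0^3)$ tends to
\[-6x,\qquad(1-r)(x+1)^3,\qquad-3x\big((x^2-x-1)^2+x^2\big),\]
where we used $r=3x^2+3x+1$. None of these is zero.
\item \emph{$c\ne0$ and $dx_2+d'\ne0$.} Take $(l,K)=(1,p_2)$. The main term is $(+,2)$. The terms $(\pm,1)$ have $|H|=3|a_1p_1p_2(p_1\pm p_2)|\sim N^3$. For $(-,2)$, the ratio $H/(a_1p_0^3)$ tends to $(2+4r)x_1x_2(x_1-x_2)\ne0$.
\end{itemize}
In both cases the three other terms are $O(N^{-1})$. The main term has $|mm'|\sim N^2$, and its double integral at $t=T$ has modulus $\gs\la H\ra^{-1}$. Thus $N^{1+\kappa_r-\eps}\ls N^{2s}$, and $s\ge s_r$.

\subsection{The indices $-1$ and $-\frac12$}\label{S72}
In the cases with $s^*=-1$, and in (F2), a pair of frequencies $N+1$ and $-N$ gives $\sup|\cA_2|\sim N^{-2}$. Hence $s\ge-1$.

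For the bound $s\ge-\frac12$, it suffices by (\ref{test}) to find data for which all frequencies have size $N$ and $\sup|\cA_3|\gs N^{-1}$.

Let $r=1$, in divergence form, and choose $e\in\R^2$ with $(e\circ e)\circ e\ne0$. Take the vector $e$ at frequencies $N,N,-N$. The only term (\ref{term}) is a nonzero multiple of $tN^{-1}(e\circ e)\circ e$, up to $O(N^{-4})$. The same data, with $e$ a coordinate vector, work when $r\ne1$, all $d_{jl}$ vanish, and $c_{11}$ or $c_{22}$ is nonzero.

Next let both types have order $0$, with $(d_{11},d_{12})\ne0$. Take the data $(1,zK),(2,K),(2,-K)$ with $z$ rational, and $j=1$. Put
\[\Delta=d_{12}^2-d_{11}d_{12}+\tfrac{1-r}3d_{11}^2 .\]
Then $\Phi=0$ and $\sum mm'/H=g(z)/K$, where
\[g(z)=\sum_\pm\Big[\mp\frac1{3a_1}\Big(d_{11}^2-\frac{\Delta}{h_r(\pm z)}\Big)-\frac{c_{12}(d_{21}z\pm d_{22})}{a_1\big((r-1)z^2\pm3rz+3r\big)}\Big].\]
If $r<\frac14$, then $\Delta>0$ and $h_r$ has nonreal zeros. No other denominator vanishes at these zeros, because none is proportional to $h_r(z)$. Indeed, proportionality to $(r-1)z^2\pm3rz+3r$ would require both $r-1=\pm3r$ and $(r-1)^2=-9r$. So $g\not\equiv0$, and a generic rational $z$ works.

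Otherwise $r=\frac14$, $d_{11}=2d_{12}$, $\Delta=0$ and $c_{12}=d_{21}=d_{22}=0$. Take $z=\frac12$. The term with the lower sign is absent because its symbol vanishes, and the remaining term is $-d_{11}^2/(3a_1K)\ne0$.

By symmetry, this covers the last two rows of Table \ref{tab}. In (F2) with $r$ rational, take $(1,k_1),(1,k_2),(2,k_4)$ from Lemma \ref{pell}, and $j=1$. There is a single term. It has $|mm'/H|\sim N^{-1}$ and $\Phi$ bounded, so $s\ge-\frac12$.

\subsection{The family (F3)}
Take the data $(1,p_1),(1,p_2),(2,p_3)$ and $j=2$. Suppose that $k$ is fixed, $(p_1,p_2)/p_3\to(x_1,x_2)$ and $|\Phi_2|\ls N^2$. By (\ref{hidden}) there are three terms. In each, the second interaction is between a $u$-wave, of some frequency $p$ with $|p|\sim N$, and a $v$-wave. Thus
\[m'=\delta_2p+O(1),\qquad H=(a_2-a_1)p^3+O(N^2).\]
Adding the three terms gives
\[\sum\frac{mm'}H=\frac{\delta_2}{a_2-a_1}B(p_1,p_2,p_3)+O(N^{-2}).\]
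By (\ref{B}) and $\Gamma\ne0$, we obtain $\sup|\cA_3|\gs N^{-1}\la\Phi_2\ra^{-1}$. The output frequency is bounded, so (\ref{test}) yields
\[N^{-1}\la\Phi_2\ra^{-1}\ls N^{3s}.\]
With $k=0$ and the triads of Lemma \ref{dio}, this gives $s\ge(\kappa_r-2)/3$. With the triples of Lemma \ref{hid}, it gives $s\ge-\frac13$. The proof of Theorem \ref{main} is complete. \qed

\appendix
\section{Critical indices of the Hirota--Satsuma systems}
\begin{theorem}\label{HSthm}
The critical index of (\ref{HS}) in $\cH^s_2$ is as follows.
\begin{enumerate}
\item[(1)] If $a_1<0$, then $s^*=-\frac12$.
\item[(2)] If $0<a_1<\frac14$, then $-\frac12\le s^*\le-\frac13$, and $s^*=-\frac12$ for almost every $a_1$. For rational $a_1$, $s^*=-\frac13$ if $3a_1z_1^2=3z_2^2+(1-a_1)z_3^2$ has a nonzero integer solution, and $s^*=-\frac12$ otherwise.
\item[(3)] If $a_1\ge\frac14$ and $a_1\ne1$, then $s^*=s_{a_1}$.
\item[(4)] If $a_1=1$, then $s^*=\frac12$ when $c_{12}=0$, and $s^*=\infty$ otherwise.
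\end{enumerate}
\end{theorem}
\begin{proof}
The system is admissible unless $a_1=1$ and $c_{12}\ne0$. Let $a_1\neq1$. Type I has order $0$. Type II has $(\rho,d,d')=(a_1,-3,0)$, so its order is at least $2$ if $a_1\ge\frac14$, and $0$ otherwise. For $0<a_1<\frac14$ we have $r=1/a_1>4$ and $\Gamma=3(4r-1)(r+2)/r\ne0$. Apply Theorem \ref{main}.
\end{proof}

For example, $s^*=-\frac13$ for $a_1=\frac17$ and for $a_1=\frac1{13}$, from the solutions $(3,1,1)$ and $(2,0,1)$. For $a_1=\frac15$ the equation has no primitive solution, by reduction modulo $5$, so $s^*=-\frac12$.

\end{document}
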